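\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ot}{\otimes}
\newcommand{\lora}{\longrightarrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\cC}{\mathsf C}
\newcommand{\cD}{\mathsf D}
\newcommand{\cT}{\mathsf T}
\newcommand{\cZ}{\mathsf Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}

\begin{document}

\title{Tensor products of tensor categories over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M05, 18M15; Secondary 16D20, 12F15}
\keywords{tensor category, Deligne product, extension of scalars, bimodule}

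\begin{abstract}
Deligne proved that the tensor product of two tensor categories over a perfect field is again a tensor category. We show that for braided, in particular for symmetric, categories this holds over every field, as does the corresponding statement on extension of scalars. Without a braiding, both statements fail over every imperfect field.
\end{abstract}
\maketitle

\section*{Introduction}

Two operations on tensor categories are needed throughout Tannakian theory: the extension of scalars $\cC_K$ along a field extension $K/k$, and Deligne's tensor product $\cC\boxtimes\cD$. Each of them yields an abelian monoidal category with a right exact tensor product. It is not clear that this category is rigid, that is, that it is again a tensor category.

In \cite[Proposition 5.17]{De}, Deligne proves that $\cC\boxtimes\cD$ is rigid when $k$ is perfect. Over an arbitrary field he treats symmetric categories possessing fibre functors. Coulembier, Etingof, Ostrik and Pauwels \cite{CEOP} return to the problem. They interpret both operations in terms of abelian envelopes and enlarge the class of categories for which the answer is positive. For finite tensor categories the problem is also related to the theorem of Coulembier, Stroi\'nski and Tubbenhauer that simple algebras are exact \cite{CST}. To our knowledge, the general question has remained open, even in Deligne's setting of symmetric categories.

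In this paper we answer it. If $\cC$ is braided, then $\cC_K$ and $\cC\boxtimes\cD$ are tensor categories for every field extension $K/k$ and every tensor category $\cD$ (Theorem \ref{main}). On the other hand, for every finite inseparable extension $K/k$ there is a tensor category $\cD$ over $k$ such that neither $\cD_K$ nor $\cD\boxtimes\cD$ is rigid (Theorem \ref{counter}). In general, a tensor category behaves well under both operations precisely when it embeds in a tensor category over an algebraically closed field (Corollary \ref{criterion}). Thus our example has no such embedding.

The tool is Ph\`ung H\^o Hai's embedding of a rigid abelian monoidal category into a category of bimodules \cite{Hai}. The essential case is $K=k(x)$ with $x^p\in k$. If $K$ acts on objects $M$ and $N$, the difference of the two actions of $x$ is a nilpotent endomorphism of $M\ot N$, and one must show that all its Jordan blocks have size $p$. Jordan decompositions do not exist in the category itself. After Hai's embedding they exist both for the left and for the right module structure, and this is enough to compute tensor products. We do so in Section \ref{sec2}, after the preliminaries of Section \ref{sec1}. In Section \ref{sec3} we apply the computation to $M\ot N\ot M\ot N$, whose factors can be paired in two ways if there is a braiding. Comparing the two results excludes the small blocks. In Section \ref{sec4} we go in the opposite direction: we start with $K$-bimodules having small blocks and build a tensor category around them. That the answer might be negative without a braiding was suggested by Skryabin's Hopf algebras which are not flat over a finite dimensional Hopf subalgebra \cite{Sk}, although we do not use his results.

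All categories are linear over a field $k$, and $k$ acts centrally on all bimodules. The unit object is denoted by $\one$. Associativity and unit constraints are suppressed.

\section{Tensor categories and their products}\label{sec1}

\subsection{Tensor categories}
A \emph{tensor category} over $k$ is an essentially small abelian rigid monoidal category, with bilinear tensor product, in which objects have finite length, hom-spaces are finite dimensional and $\End(\one)=k$. Its tensor product is exact and its unit is simple (cf.\ \cite[Chapter 4]{EGNO}).

A \emph{tensor functor} is an exact $k$-linear monoidal functor, whose target may be a tensor category over an extension of $k$. It is faithful, because $\one$ embeds in $X\ot X^*$ for $X\neq0$. Duality is an exact anti-equivalence and commutes with monoidal functors. Hence a right exact monoidal functor between tensor categories is exact.

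\begin{lem}\label{scalar}
Let $f$ and $g$ be endomorphisms of non-zero objects $X$ and $Y$ of a tensor category. If $f\ot1=1\ot g$ on $X\ot Y$, then $f\in k\cdot1_X$.
\end{lem}
\begin{proof}
Otherwise $\ev$ and $\ev\circ(1\ot f)$ are linearly independent morphisms $X^*\ot X\to\one$. As $\one$ is simple with endomorphism ring $k$, they define an epimorphism $X^*\ot X\to\one\oplus\one$. Tensoring with $Y$ gives an epimorphism onto $Y\oplus Y$. By assumption its composite with $(g,-1):Y\oplus Y\to Y$ is zero. Hence $Y=0$, a contradiction.
\end{proof}

\subsection{Duals of kernels and cokernels}
A left dual $X^*$ of $X$ comes with morphisms $\ev_X:X^*\ot X\to\one$ and $\db_X:\one\to X\ot X^*$. An object is called rigid if it has duals on both sides. The following lemma is well known.

\begin{lem}\label{duals}
In an abelian monoidal category with exact tensor product, let $f:X\to Y$ be a morphism between objects with left duals. Then $\Ker f^*$ is a left dual of $\Coker f$, and $\Coker f^*$ is a left dual of $\Ker f$. The same holds for right duals.
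\end{lem}
\begin{proof}
Let $q:Y\to Q$ be the cokernel of $f$ and $j:Q'\to Y^*$ the kernel of $f^*$. We have $\ev_Y(j\ot f)=0$ and $(q\ot f^*)\db_Y=0$. By exactness, $\ev_Y(j\ot1)$ induces a morphism $Q'\ot Q\to\one$, and $(q\ot1)\db_Y$ induces a morphism $\one\to Q\ot Q'$. After composition with the epimorphism $q$, respectively the monomorphism $j$, the two duality identities for $Q$ follow from those for $Y$. The other assertions are obtained by reversing the tensor product or the arrows.
\end{proof}

\subsection{The two operations}\label{operations}
We recall the constructions from \cite[\S5]{De} and \cite{CEOP}. As abelian categories, tensor categories $\cC$ and $\cD$ are the categories of finite dimensional comodules over some coalgebras $\Gamma$ and $\Gamma'$ \cite{Ta77}. Then $\cC_K$ is the category of finite dimensional comodules over the $K$-coalgebra $K\ot_k\Gamma$, and $\cC\boxtimes\cD$ is that over $\Gamma\ot_k\Gamma'$. Right exact functors on $\cC\boxtimes\cD$ are equivalent, by restriction to the objects $X\boxtimes Y$, to bifunctors on $\cC\times\cD$ which are right exact in each variable.

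Both categories carry a right exact tensor product for which $X\mapsto K\ot_kX$, respectively $(X,Y)\mapsto X\boxtimes Y$, is monoidal. Every object is a quotient of one of these rigid objects. The endomorphism ring of the unit is $K$, respectively $k$. For $k\subset K\subset L$ we have $(\cC_K)_L=\cC_L$, and $\cC_K\to\cC_L$ is exact, faithful and monoidal.

If $K/k$ is finite, an object of $\cC_K$ is an object $M$ of $\cC$ with an algebra map $K\to\End(M)$. The tensor product $M\ot_KN$ is the largest quotient of $M\ot N$ on which the two actions of $K$ agree.

\begin{lem}\label{exact}
For $\cA=\cC_K$ or $\cA=\cC\boxtimes\cD$, the following are equivalent:
\begin{enumerate}
\item $\cA$ is a tensor category;
\item the tensor product of $\cA$ is exact;
\item $P\ot-$ and $-\ot P$ are exact for every simple object $P$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly (1) implies (3). Every object is the cokernel of a morphism between rigid objects, so (2) implies (1) by Lemma \ref{duals}.

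To deduce (2) from (3), let $0\to P'\to P\to P''\to0$ be exact, with $P'\ot-$ and $P''\ot-$ exact. Given $N$, choose an exact sequence $0\to N'\to G\to N\to0$ with $G$ rigid. The functor $-\ot G$ is exact and $P''\ot N'\to P''\ot G$ is a monomorphism. By the snake lemma, $P'\ot N\to P\ot N$ is a monomorphism. Thus $P\ot-$ is an extension of exact functors, and so it is exact. We conclude by induction on the length, and likewise in the other variable.
\end{proof}

\begin{lem}\label{finite}
If $\cC_L$ is a tensor category for every finite extension $L/k$, then $\cC_K$ is a tensor category for every extension $K/k$.
\end{lem}
\begin{proof}
Let $\Omega$ be an algebraic closure of $K$ and $\bar k$ the algebraic closure of $k$ in $\Omega$. Any finite diagram in $\cC_{\bar k}$ is defined over a finite extension of $k$. Hence the tensor product of $\cC_{\bar k}$ is exact, and $\cC_{\bar k}$ is rigid. Since $\bar k$ is algebraically closed, the simple objects of $\cC_\Omega$ come from $\cC_{\bar k}$, so they are rigid. By Lemma \ref{exact} the tensor product of $\cC_\Omega$ is exact. The functor $\cC_K\to\cC_\Omega$ is exact, faithful and monoidal, so the tensor product of $\cC_K$ is exact too.
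\end{proof}

\section{Jordan forms in categories of bimodules}\label{sec2}

In this section $\cC$ is any tensor category over $k$.

\subsection{The embedding}
The next theorem is due to Hai \cite{Hai}, who proves it for all small rigid abelian monoidal categories. We include the short form which his argument, an application of Watts' theorem \cite{Wa}, takes in our situation.

\begin{thm}\label{embedding}
There are a $k$-algebra $R$ and an exact faithful $k$-linear monoidal functor $\omega$ from $\cC$ to the category of $R$-bimodules. Each $\omega(X)$ is projective as a left and as a right $R$-module.
\end{thm}
\begin{proof}
The category of ind-objects of $\cC$ is the category of all $\Gamma$-comodules, and the tensor product extends to it as an exact bifunctor. Take an infinite cardinal $\kappa\geq\dim\Gamma$ and let $J$ be the direct sum of $\kappa$ copies of $\Gamma$. This is an injective comodule in which every comodule of dimension at most $\kappa$ embeds.

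For $X\in\cC$ the functor $-\ot X$ has an exact left adjoint, so $J\ot X$ is injective. It is a union of at most $\kappa$ objects of finite length. Therefore it is a direct summand of $J$. Put
\[
R=\End(J),\qquad \omega(X)=\Hom(J,J\ot X),\qquad r\varphi s=(r\ot1)\circ\varphi\circ s .
\]
The functor $J\ot-$ sends short exact sequences of $\cC$ to split ones, so $\omega$ is exact. If $X\ne0$, then $J\ot X$ contains $X$ and is a summand of $J$, whence $\omega(X)\neq0$. Thus $\omega$ is faithful.

The map
\[
\Hom(J,W)\ot_R\omega(Y)\lora\Hom(J,W\ot Y),\qquad \varphi\ot\psi\longmapsto(\varphi\ot1)\circ\psi,
\]
is natural in $W$ and bijective for $W=J$. It is therefore bijective for the summand $W=J\ot X$. This gives associative isomorphisms $\omega(X)\ot_R\omega(Y)\cong\omega(X\ot Y)$, and $\omega(\one)=R$. Finally, $\omega(X)$ is a rigid bimodule, so it is finitely generated and projective on both sides.
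\end{proof}

\subsection{Jordan decompositions}
From now until the end of this section, $k$ has characteristic $p>0$. We consider pairs $(E,\nu)$, where $\nu$ is an endomorphism of $E$ with $\nu^p=0$. For $1\le i\le p$ put
\[
\Phi_i(E)=\Ker\nu^i\big/\bigl(\Ker\nu^{i-1}+\nu(\Ker\nu^{i+1})\bigr).
\]
These are additive functors of the pair, and they commute with exact functors. The endomorphism $\nu$ induces zero on each of them, and $\Phi_1(E)=\Ker\nu/(\Ker\nu\cap\Img\nu)$.

Let $B_i=k[t]/(t^i)$, with $\nu=t$. If $E$ is a vector space, $\Phi_i(E)$ is the multiplicity space of the Jordan block $B_i$. More precisely, any choice of linear sections $\Phi_i(E)\to\Ker\nu^i$ extends to an isomorphism of $k[t]$-modules $\bigoplus_i\Phi_i(E)\ot_kB_i\to E$. This is the usual construction of a Jordan basis, and it is valid in any dimension.

\begin{lem}\label{jordan}
For a pair $(E,\nu)$ in $\cC$ there is an isomorphism of right $R[t]$-modules
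\[
\omega(E)\cong\bigoplus_{i=1}^p\omega(\Phi_i(E))\ot_kB_i
\]
which induces the identity on each $\Phi_i$. There is also such an isomorphism of left $R[t]$-modules.
\end{lem}
\begin{proof}
Since $\Phi_i(E)$ is an object of $\cC$, the module $\omega(\Phi_i(E))$ is projective on both sides. So the sections above can be chosen right $R$-linear, and they can be chosen left $R$-linear.
\end{proof}

We call $(E,\nu)$ \emph{free} if $\Phi_i(E)=0$ for all $i<p$. In that case $\Ker\nu=\Img\nu^{p-1}$, as one sees after applying $\omega$.

\subsection{Tensor products}
The tensor product of $(E,\nu)$ and $(E',\nu')$ is $E\ot E'$ with the endomorphism $\nu\ot1+1\ot\nu'$, whose $p$-th power is zero. The first lemma is a special case of a result of Benson and Carlson \cite{BC}.

\begin{lem}\label{blocks}
The space $\Phi_1(B_i\ot_kB_j)$ is one-dimensional if $i=j<p$, and is zero otherwise.
\end{lem}
\begin{proof}
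The dual of a Jordan block is a Jordan block. So we may identify $B_i\ot_kB_j$ with $\Hom_k(B_i,B_j)$, carrying the operator $g\mapsto tg-gt$. Its kernel is $\Hom_{k[t]}(B_i,B_j)$. Its image is the orthogonal of $\Hom_{k[t]}(B_j,B_i)$ for the trace pairing. Hence $\dim\Phi_1$ is the rank of the trace pairing between these two spaces. If $i\neq j$, all composites $B_i\to B_j\to B_i$ are nilpotent, and the rank is zero. If $i=j$, the pairing is $(g,h)\mapsto i\,g(0)h(0)$ for $g,h\in k[t]/(t^i)$.
\end{proof}

The next proposition is closely related to the monoidality of the Frobenius functor of Etingof and Ostrik \cite{EO}. We need it with no assumption of symmetry.

\begin{pro}\label{kunneth}
Let $(E,\nu)$ and $(E',\nu')$ be pairs in $\cC$.
\begin{enumerate}
\item The endomorphisms $\nu\ot1$ and $1\ot\nu'$ induce zero on $\Phi_1(E\ot E')$.
\item Let $f$ and $f'$ be endomorphisms of the two pairs. If $f\ot1-1\ot f'$ induces zero on $\Phi_1(E\ot E')$, then it induces zero on $\Phi_i(E)\ot\Phi_i(E')$ for every $i<p$.
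\end{enumerate}
\end{pro}
\begin{proof}
Put $P_i=\omega(\Phi_i(E))$ and $Q_j=\omega(\Phi_j(E'))$. Use Lemma \ref{jordan} to decompose $\omega(E)$ as a right module and $\omega(E')$ as a left module. Then
\[
\omega(E\ot E')\cong\omega(E)\ot_R\omega(E')\cong\bigoplus_{i,j}(P_i\ot_RQ_j)\ot_k(B_i\ot_kB_j)
\]
as vector spaces, with $\nu\ot1$ and $1\ot\nu'$ acting on the factors $B_i$ and $B_j$. By Lemma \ref{blocks},
\begin{equation}\label{eqphi}
\omega(\Phi_1(E\ot E'))\cong\bigoplus_{i<p}(P_i\ot_RQ_i)\ot_k\Phi_1(B_i\ot_kB_i).
\end{equation}
The nilpotent operators $t\ot1$ and $1\ot t$ vanish on the line $\Phi_1(B_i\ot_kB_i)$. As $\omega$ is faithful, this proves (1).

The map $\omega(f)$ is right $R[t]$-linear. Its component from $P_i\ot_kB_i$ to itself has the form $\sum_sf_s\ot t^s$ with $f_s\in\End_R(P_i)$, and $f_0=\omega(\Phi_i(f))$. The terms with $s>0$ induce zero on \eqref{eqphi}. The off-diagonal components of $\omega(f)$ send the summand of index $(i,i)$ to summands of index $(i',i)$ with $i'\neq i$, and $\Phi_1$ of these is zero. Thus $f\ot1$ acts on the $i$-th summand of \eqref{eqphi} as $\omega(\Phi_i(f))\ot1$. In the same way $1\ot f'$ acts as $1\ot\omega(\Phi_i(f'))$. Since $P_i\ot_RQ_i\cong\omega(\Phi_i(E)\ot\Phi_i(E'))$, assertion (2) follows from the faithfulness of $\omega$.
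\end{proof}

\section{The theorem for braided categories}\label{sec3}

We treat two hypotheses at the same time. A tensor category $\cC$ over $k$ is said to satisfy $(*)$ if
\begin{quote}
$\cC$ is braided, or there is a tensor functor $F:\cC\to\cT$ to a tensor category over an algebraically closed field $\Omega\supset k$.
\end{quote}

\subsection{Extensions of degree $p$}
Let $k$ have characteristic $p$ and let $K=k(x)$, where $x^p=a\in k\setminus k^p$. For $M,N\in\cC_K$, the endomorphism $y=x\ot1-1\ot x$ of $M\ot N$ satisfies $y^p=0$, and $M\ot_KN=\Coker y$.

\begin{lem}\label{degreep}
If $\cC$ satisfies $(*)$, then $(M\ot N,y)$ is free for all $M,N\in\cC_K$, and the tensor product of $\cC_K$ is exact.
\end{lem}
\begin{proof}
Put $E=(M\ot N,y)$ and $W=E\ot E=M\ot N\ot M\ot N$. Let $x_1,\dots,x_4$ be the actions of $x$ on the four factors. The nilpotent endomorphism of $W$ is
\begin{equation}\label{eqtwo}
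\nu=(x_1-x_2)+(x_3-x_4)=(x_3-x_2)+(x_1-x_4).
\end{equation}
We claim that $x_3-x_2$ induces zero on $\Phi_1(W)$.

Suppose that $\cC$ is braided. Moving the first factor past the next two gives an isomorphism $W\cong(N\ot M)\ot(M\ot N)$, which respects each $x_i$ by naturality of the braiding. By \eqref{eqtwo}, it identifies $(W,\nu)$ with the tensor product of the pairs $(N\ot M,\,x_3-x_2)$ and $(M\ot N,\,x_1-x_4)$. The claim follows from Proposition \ref{kunneth}(1).

Suppose instead that $F:\cC\to\cT$ is given. Let $\alpha\in\Omega$ be the $p$-th root of $a$ and put $z_i=F(x_i)-\alpha$. Then $z_i^p=0$ and $F(\nu)=z_1-z_2+z_3-z_4$. Apply Proposition \ref{kunneth}(1) in $\cT$, separating first the first factor, and then the last factor, from the other three. We find that $z_1$ and $z_4$ induce zero on $\Phi_1(F(W))$. Hence $x_1-x_4$ induces zero on $\Phi_1(W)$. So does $\nu$, and the claim follows from \eqref{eqtwo}.

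Now apply Proposition \ref{kunneth}(2) to $E\ot E$, with $f=x_2$ on the first copy of $E$ and $f'=x_3$ on the second. For $i<p$ we obtain
\[
\Phi_i(f)\ot1=1\ot\Phi_i(f')\quad\text{on }\Phi_i(E)\ot\Phi_i(E).
\]
If $\Phi_i(E)\neq0$, Lemma \ref{scalar} shows that $\Phi_i(f)$ is a scalar in $k$. Its $p$-th power is $a$, which is impossible. Thus $E$ is free.

A short exact sequence in either variable now gives a short exact sequence $0\to E'\to E\to E''\to0$ of free pairs. On free pairs $\Ker y=\Img y^{p-1}$, so the kernel of $y$ on $E$ maps onto its kernel on $E''$. By the snake lemma, the cokernels of $y$ form a short exact sequence.
\end{proof}

\subsection{Arbitrary extensions}

\begin{pro}\label{scalars}
If $\cC$ satisfies $(*)$, then $\cC_K$ is a tensor category for every extension $K/k$.
\end{pro}
\begin{proof}
By Lemma \ref{finite} we may assume that $K/k$ is finite. It is then a tower of extensions, each of which is separable or purely inseparable of prime degree. It suffices to show that, for one such extension $L/k$, the category $\cC_L$ is a tensor category over $L$ satisfying $(*)$.

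If $L/k$ is separable, the separability idempotent exhibits $M\ot_LN$ as a natural direct summand of $M\ot N$, so $\ot_L$ is exact. In the other case $\ot_L$ is exact by Lemma \ref{degreep}. By Lemma \ref{exact}, $\cC_L$ is a tensor category.

A braiding of $\cC$ induces one of $\cC_L$. If instead $F:\cC\to\cT$ is given, choose a $k$-embedding $L\subset\Omega$. For $M\in\cC_L$ let $F_L(M)$ be the largest quotient of $F(M)$ on which the given action of $L$ agrees with its action by scalars. The functor $F_L$ is $L$-linear, right exact and monoidal. It is therefore a tensor functor.
\end{proof}

\subsection{The Deligne product}
It turns out that a hypothesis on one factor is enough.

\begin{pro}\label{product}
If $\cC_L$ is a tensor category for every finite extension $L/k$, then $\cC\boxtimes\cD$ is a tensor category for every tensor category $\cD$ over $k$.
\end{pro}
\begin{proof}
Let $P$ be a simple object of $\cC\boxtimes\cD$. By Lemma \ref{exact} and left-right symmetry, it suffices to show that $P\ot-$ is exact.

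The isotypic components of the $\Gamma$-socle of $P$ are $\Gamma'$-subcomodules. Hence, as a $\Gamma$-comodule, $P$ is a sum of copies of one simple object $S\in\cC$. Put $\Delta=\End(S)$ and $Y=\Hom_\Gamma(S,P)$. Then $Y$ is an object of $\cD$ with a right action of $\Delta$, and $P=S\boxtimes_\Delta Y$. Here, as before, the subscript denotes the largest quotient on which the two actions agree.

Let $U:\cC\boxtimes\cD\to\cC$ be the exact faithful functor which forgets the coaction of $\Gamma'$. We have $U((S\boxtimes\one)\ot Q)\cong S\ot U(Q)$, naturally in $S$ and $Q$, since both sides are right exact in $Q$ and agree naturally on the objects $X\boxtimes Z$. By right exactness of the tensor product,
\[
U(P\ot Q)\cong S\ot_\Delta U\bigl((\one\boxtimes Y)\ot Q\bigr).
\]
The functor $Q\mapsto U((\one\boxtimes Y)\ot Q)$ is exact, since $\one\boxtimes Y$ is rigid. Let $L$ be the centre of the finite dimensional division algebra $\Delta$. Then $\Delta$ is a separable $L$-algebra, so $S\ot_\Delta-$ is a natural direct summand of $S\ot_L-$. The latter is exact by hypothesis. Hence $P\ot-$ is exact.
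\end{proof}

Propositions \ref{scalars} and \ref{product} together give the first main result.

\begin{thm}\label{main}
Let $\cC$ be a braided tensor category over an arbitrary field $k$. Then $\cC_K$ is a tensor category over $K$ for every field extension $K/k$, and $\cC\boxtimes\cD$ is a tensor category over $k$ for every tensor category $\cD$ over $k$. In particular, symmetric tensor categories are closed under extension of scalars and under Deligne's product.
\end{thm}

\section{A counterexample inside a category of bimodules}\label{sec4}

In this section $k$ is infinite, as every imperfect field is, and $K/k$ is a finite extension of degree $d$. Let $\cB$ be the category of finite dimensional $K$-bimodules. The tensor product of bimodules, taken over $K$, is denoted by $\ot$. The category $\cB$ is abelian and rigid, but the endomorphism ring of its unit is $K$. We shall reduce this ring to $k$ by equipping bimodules with an additional structure.

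\subsection{Marked bimodules}
A \emph{marking} of a bimodule $V$ is a $k$-algebra map from $K$ to the ring of bimodule endomorphisms of $V$. The duals of a marked bimodule in $\cB$ are marked by transposition.

Let $\Lambda=K\ot_kK$. Write $\Lambda_l$ and $\Lambda_r$ for the bimodule $\Lambda$ marked by left and by right multiplication, respectively. As $K$ is a Frobenius $k$-algebra, both duals of $\Lambda$ are isomorphic to $\Lambda$. Transposition interchanges left and right multiplications, so the duals of $\Lambda_l$ are isomorphic to $\Lambda_r$, and conversely.

A \emph{standard} bimodule is a marked bimodule $V$ with a decomposition $V=V_l\oplus V_r$, where $V_l\cong\Lambda_l$ and $V_r\cong\Lambda_r$. The two projections are denoted by $\pi_l,\pi_r$. Both duals of a standard bimodule are standard. For the left dual we have $(V^*)_l=(V_r)^*$ and $(V^*)_r=(V_l)^*$.

For any bimodule $A$ and any bimodule map $v:A\ot V\to V\ot A$, with $V\in\cB$, put
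\[
v^\flat=(\ev\ot1\ot1)(1\ot v\ot1)(1\ot1\ot\db):\ V^*\ot A\lora A\ot V^*.
\]
The assignment $v\mapsto v^\flat$ is a linear bijection. If $V$ is marked, then $v$ commutes with the marking if and only if $v^\flat$ does.

\subsection{Shift operators}
We now take
\[
A=\bigoplus_{n\geq0}A_n,\qquad A_0=\Lambda,\qquad A_n=K\quad(n\ge1).
\]
Let $V$ be standard. A bimodule map $u:V\ot A\to A\ot V$ has components $u_{mn}:V\ot A_n\to A_m\ot V$. For $m,n\geq1$ these are endomorphisms of $V$. Let $\mathcal U(V)$ be the set of those $u$ which commute with the marking and satisfy
\begin{equation}\label{eqshift}
u_{mn}=\begin{cases}\pi_l&\text{if }m=n+d,\\ \pi_r&\text{if }m=n-d,\\0&\text{otherwise}\end{cases}
\end{equation}
for all but finitely many pairs $(m,n)$. Define the set $\mathcal U'(V)$ of maps $A\ot V\to V\ot A$ in the same way, but with $\pi_l$ and $\pi_r$ interchanged.

These sets are affine spaces over $k$. Call a subset \emph{open} if its intersection with every finite dimensional affine subspace is Zariski open. Any two non-empty open subsets meet. Indeed, $k$ is infinite, and they are both cofinite in a line passing through a point of each.

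The operation $\flat$ acts componentwise, and it transposes the components with $m,n\ge1$. Hence it is an affine bijection from $\mathcal U'(V)$ to $\mathcal U(V^*)$.

\begin{lem}\label{invertible}
The invertible elements form non-empty open subsets of $\mathcal U(V)$ and $\mathcal U'(V)$. Inversion is a homeomorphism between these subsets.
\end{lem}
\begin{proof}
We have isomorphisms of marked bimodules
\[
\Lambda_l\ot\Lambda\cong\Lambda_l^{\oplus d},\qquad
\Lambda_r\ot\Lambda\cong\Lambda\ot\Lambda_l,\qquad
\Lambda_r^{\oplus d}\cong\Lambda\ot\Lambda_r .
\]
Indeed, $\Lambda\ot\Lambda=K\ot_kK\ot_kK$, and in the three cases the marking acts on the first, the second and the third factor. Accordingly, we can choose isomorphisms
\begin{gather*}
V_l\ot A_0\to\bigoplus_{m=1}^dA_m\ot V_l,\qquad V_r\ot A_0\to A_0\ot V_l,\\
\bigoplus_{n=1}^dV_r\ot A_n\to A_0\ot V_r.
\end{gather*}
Add to them the identity maps $V_l\ot A_n\to A_{n+d}\ot V_l$ for $n\ge1$ and $V_r\ot A_n\to A_{n-d}\ot V_r$ for $n>d$. The result is an invertible element of $\mathcal U(V)$.

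Consider a finite dimensional affine subspace of $\mathcal U(V)$. There is $N\geq d$ such that its elements satisfy \eqref{eqshift} whenever $m>N$ or $n>N$. Each of them is the direct sum of a map
\[
(V_l\ot A_{\le N})\oplus(V_r\ot A_{\le N+d})\lora(A_{\le N+d}\ot V_l)\oplus(A_{\le N}\ot V_r)
\]
between spaces of the same finite dimension, and of a fixed shift, which is an isomorphism between the remaining summands. So invertibility is the non-vanishing of a determinant. By Cramer's rule, inversion is a regular map from the invertible elements to a finite dimensional affine subspace of $\mathcal U'(V)$. The same argument applies to $\mathcal U'(V)$.
\end{proof}

For invertible $u\in\mathcal U(V)$ put $\sigma(u)=(u^{-1})^\flat\in\mathcal U(V^*)$. Matrices whose successive inverse transposes all exist are familiar from Takeuchi's free Hopf algebras \cite{Ta71}. We obtain them here by a genericity argument.

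\begin{lem}\label{iterates}
For every standard $V$ and every $n\geq0$, there is $u\in\mathcal U(V)$ such that $u,\sigma(u),\dots,\sigma^n(u)$ are all defined and invertible.
\end{lem}
\begin{proof}
Let $O_n(V)$ be the set of such $u$. By Lemma \ref{invertible}, $O_0(V)$ is open and non-empty, and $\sigma$ is a homeomorphism from $O_0(V)$ onto a non-empty open subset of $\mathcal U(V^*)$. By induction $O_n(V^*)$ is open and non-empty, so it meets the image of $\sigma$. Hence $O_{n+1}(V)=\sigma^{-1}(O_n(V^*))$ is open and non-empty.
\end{proof}

Let $V_i$, $i\in\mathbb Z$, be the iterated duals of $V_0=\Lambda_l\oplus\Lambda_r$, so that $V_{i+1}=V_i^*$. Apply Lemma \ref{iterates} to $V_{-n}$, with $2n$ in place of $n$. We get invertible elements $u_i^{(n)}\in\mathcal U(V_i)$ for $|i|\le n$, with $u^{(n)}_{i+1}=\sigma(u^{(n)}_i)$ for $-n\le i<n$. To have all indices at once, put
\[
\hat A=\Bigl(\prod_{n\geq0}A\Bigr)\Big/\Bigl(\bigoplus_{n\geq0}A\Bigr).
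\]
Tensoring on either side with an object of $\cB$ commutes with products, sums and quotients. So the sequences $(u_i^{(n)})_{n\ge|i|}$ define isomorphisms
\begin{equation}\label{eqchain}
u_i:V_i\ot\hat A\lora\hat A\ot V_i,\qquad u_{i+1}=(u_i^{-1})^\flat\qquad(i\in\mathbb Z),
\end{equation}
which commute with the markings. Note that $\hat A$ contains $\Lambda$, embedded diagonally.

\subsection{The category $\cD$}
We use a variant of Majid's centralizer construction \cite{Ma}. Let $\cZ$ be the category of pairs $(V,u)$, where $V\in\cB$ and $u:V\ot\hat A\to\hat A\ot V$ is a bimodule isomorphism. The morphisms are the bimodule maps compatible with $u$. Since $\ot$ is exact, kernels and cokernels inherit such isomorphisms. Thus $\cZ$ is abelian, and the forgetful functor $F:\cZ\to\cB$ is exact and faithful. The formula
\[
(V,u)\ot(V',u')=\bigl(V\ot V',\,(u\ot1)(1\ot u')\bigr)
\]
defines an exact tensor product on $\cZ$, for which $F$ is monoidal. The unit is $K$ with the canonical isomorphism. An endomorphism of the unit is an element $c\in K$ whose left and right actions on $\hat A$ agree. As $\Lambda\subset\hat A$, this forces $c\ot1=1\ot c$ in $\Lambda$, that is, $c\in k$.

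Let $(V,u)\in\cZ$ and $v=u^{-1}$, and suppose that $v^\flat$ is invertible. The duality identities give
\[
(1\ot\ev)(v^\flat\ot1)=(\ev\ot1)(1\ot v),\qquad (1\ot v^\flat)(\db\ot1)=(v\ot1)(1\ot\db).
\]
Together with $vu=1$ and $uv=1$, they show that $\ev$ and $\db$ are morphisms of $\cZ$. Hence $(V^*,v^\flat)$ is a left dual of $(V,u)$.

Let $\cD$ be the full subcategory of $\cZ$ formed by the objects all of whose iterated left and right duals exist. It contains the unit and is closed under direct sums, tensor products and duals. By repeated use of Lemma \ref{duals}, it is closed under kernels and cokernels. Since $F$ is exact and faithful, objects of $\cD$ have finite length and its hom-spaces are finite dimensional. Thus $\cD$ is a tensor category over $k$.

By \eqref{eqchain}, the object $M=(V_0,u_0)$ belongs to $\cD$. The marking of $V_0$ is an action of $K$ on $M$ in $\cD$. We have therefore obtained an object $M\in\cD_K$ with $F(M)=\Lambda_l\oplus\Lambda_r$.

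\begin{lem}\label{notrigid}
If $K/k$ is not separable, then $M$ is not rigid in $\cD_K$.
\end{lem}
\begin{proof}
For $N\in\cD_K$ the bimodule $F(N)$ is marked. Regard it as a $\Lambda$-bimodule: on each side, one factor of $\Lambda=K\ot_kK$ acts by the marking, and the other by the bimodule structure on that side. This defines a monoidal functor from $\cD_K$ to the category of $\Lambda$-bimodules. If $M$ were rigid, $F(M)$ would be a projective left $\Lambda$-module. On the summand $\Lambda_l$, the left action of $\Lambda$ factors through the multiplication map $\Lambda\to K$. So $K$ would be a projective $K\ot_kK$-module, which means that $K/k$ is separable.
\end{proof}

The category $\cD$ also detects the behaviour of any other tensor category under the extension $K/k$.

\begin{lem}\label{test}
Let $\cC$ be a tensor category over $k$. If $\cC\boxtimes\cD$ is a tensor category, then so is $\cC_K$.
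\end{lem}
\begin{proof}
Let $\cA$ be the category of objects of $\cC$ with a $K$-bimodule structure, with the tensor product balanced over $K$. The bifunctor $(X,N)\mapsto X\ot_kF(N)$ induces a right exact monoidal functor $\Psi:\cC\boxtimes\cD\to\cA$.

For $X\in\cC_K$ put $X_l=X\ot_kK$ and $X_r=K\ot_kX$, where the left action of $K$ is on the first factor and the right action on the second. Then $\Psi(X\boxtimes_KM)=X_l\oplus X_r$. This object is rigid, being the image of a rigid object. Hence tensoring with $X_l$ or $X_r$, on either side, is exact in $\cA$. For $X,Y\in\cC_K$, the product of $X_r$ and $Y_l$ in $\cA$ is
\[
K\ot_k(X\ot_KY)\ot_kK.
\]
It follows that $X\ot_KY$ is exact in each variable, and Lemma \ref{exact} applies.
\end{proof}

Taking $\cC=\cD$ in Lemma \ref{test} and using Lemma \ref{notrigid}, we arrive at the second main result.

\begin{thm}\label{counter}
Let $K/k$ be a finite field extension which is not separable. There is a tensor category $\cD$ over $k$, with an exact faithful monoidal functor to the category of finite dimensional $K$-bimodules, such that neither $\cD_K$ nor $\cD\boxtimes\cD$ is a tensor category.
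\end{thm}

\noindent\emph{Remark.} The length of $N^{\ot n}$, for $N\in\cD$, is at most $(\dim_KF(N))^n$. So moderate growth cannot replace the braiding in Theorem \ref{main}.

\medskip
Combining the two halves of the paper, we can say for which categories Deligne's result holds over an arbitrary field.

\begin{cor}\label{criterion}
For a tensor category $\cC$ over any field $k$, the following are equivalent:
\begin{enumerate}
\item $\cC_K$ is a tensor category for every extension $K/k$;
\item $\cC\boxtimes\cC'$ is a tensor category for every tensor category $\cC'$ over $k$;
\item there is a tensor functor from $\cC$ to a tensor category over an algebraically closed extension of $k$.
\end{enumerate}
These conditions hold for all braided $\cC$. They hold for all $\cC$ if and only if $k$ is perfect.
\end{cor}
\begin{proof}
Condition (1) implies (3), by means of the functor $\cC\to\cC_{\bar k}$. Condition (3) implies (1) by Proposition \ref{scalars}, and (1) implies (2) by Proposition \ref{product}.

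If $k$ is perfect, then (1) always holds, by Lemma \ref{finite} and the separable case in the proof of Proposition \ref{scalars}. If $k$ is imperfect, it is infinite, and (2) implies (1) by Lemmas \ref{test} and \ref{finite}. The last two assertions now follow from Theorems \ref{main} and \ref{counter}.
\end{proof}

\end{document}
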